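# Unbounded torsion in the abelianization of Bianchi groups, and their integral homology in all higher degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rahm and Fuchs computed the integral homology of $\mathrm{PSL}_2(\mathcal O_{-m})$ for five values of $m$. We give a formula for this homology in all degrees $q\ge2$ and for all $m\neq1,3$. Our main result concerns degree one. We prove that the torsion subgroup of the abelianization is unbounded: its 3-rank exceeds $(\log m)^{0.69}$ for infinitely many $m$. Elements of order 3 produce mod 3 Hecke eigenclasses, and a Galois deformation argument shows that many of these classes cannot lift to characteristic zero.

## 1. Introduction

Let $m$ be a squarefree positive integer, $K=\mathbb Q(\sqrt{-m})$, $\mathcal O$ its ring of integers, and $\Gamma_m=\mathrm{PSL}_2(\mathcal O)$.

### Previous results

Schwermer and Vogtmann [SV] computed $H_*(\Gamma_m;\mathbb Z)$ for $m=1,2,3,7,11$. Rahm and Fuchs [RF] did so for $m=5,6,10,13,15$; see also Berkove [Be]. Rahm [R1] treated further fields by torsion subcomplex reduction. For all $m\ne1,3$, he then expressed the mod 2 and mod 3 homology in degrees above 2 through numbers of conjugacy classes of finite subgroups [R2]. Krämer has evaluated these numbers arithmetically; see [R2, Kr].

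Degree one is much less understood. Bergeron and Venkatesh [BV] predict abundant torsion, and computations show that it grows with the discriminant [R3, GGHY]. The proved growth theorems, such as [Pf], fix the field and use non-trivial coefficient modules. To my knowledge, it has not been proved that the order of $H_1(\Gamma_m;\mathbb Z)_{\rm tors}$ is unbounded.

### New results

Put $t(m)=\dim_{\mathbb F_3}\big(H_1(\Gamma_m;\mathbb Z)_{\rm tors}\otimes\mathbb F_3\big)$.

**Theorem A.** *For every $\epsilon>0$ and all sufficiently large $X$, at least $X/(\log X)^{\log2+\epsilon}$ squarefree integers $m\le X$ satisfy*
$$t(m)\ge(\log X)^{\log 2-\epsilon}.$$
*In particular, every group $(\mathbb Z/3)^N$ embeds in the abelianization of infinitely many Bianchi groups.*

Theorem A comes from a criterion for individual fields. Let $m>1$ and $m\equiv1\pmod 3$, so that 3 is inert in $K$. Let $F=\mathbb Q(\sqrt{3m})$, let $\mathfrak p$ be its prime above 3, and let $\omega$ be the mod 3 cyclotomic character. For a character $\psi:\mathrm{Cl}(F)\to\overline{\mathbb F}_3^\times$ of the ordinary class group, let $M^+/F$ be the extension cut out by $\psi$, and put $M=M^+(\sqrt{-3})$. Call $\psi$ **admissible** if

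- (a) $\psi^2\ne1$ and $\psi(\mathfrak p)=1$;
- (b) neither $\psi\omega$ nor $\psi^{-1}\omega$ occurs in the $\mathrm{Gal}(M/F)$-module $\mathrm{Cl}(M)\otimes\overline{\mathbb F}_3$.

**Theorem B.** *The number $t(m)$ is at least the number of pairs $\{\psi,\psi^{-1}\}$ of admissible characters.*

For the higher degrees, let $n_V,n_A,n_S$ be the numbers of conjugacy classes of maximal finite subgroups of $\Gamma_m$ isomorphic to $D_2=(\mathbb Z/2)^2$, $A_4$ and $S_3$ respectively. For $\ell=2,3$, let $o_\ell$ count the conjugacy classes of subgroups of order $\ell$ that lie in no dihedral subgroup of order $2\ell$. Put $\kappa=(n_V+n_A)/2$. Put $\beta_q=q/3$, $(q-4)/3$, $(q+4)/3$ for $q\equiv0,1,2\pmod3$ respectively.

**Theorem C.** *Let $m\ne1,3$, and let $b_1$ be the rank of $H_1(\Gamma_m;\mathbb Z)$. Then*
$$H_2(\Gamma_m;\mathbb Z)\cong\mathbb Z^{b_1-1}\oplus(\mathbb Z/4)^{\kappa}\oplus(\mathbb Z/2)^{o_2+\kappa}\oplus(\mathbb Z/3)^{o_3+n_S/2}.$$
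*For $q\ge3$,*
$$H_q(\Gamma_m;\mathbb Z)\cong(\mathbb Z/2)^{o_2+(qn_V+\beta_qn_A)/2}\oplus(\mathbb Z/3)^{o_3+\delta_qn_S/2},$$
*where $\delta_q=1$ if $q\equiv2,3\pmod4$ and $\delta_q=0$ otherwise.*

Theorem C contains the results of [RF] in degrees $q\ge2$. It is an integral refinement of Rahm's method [R1, R2] that includes degree 2. Theorems A and B are the main advance. They do not determine $H_1$, and the bound in Theorem A is far below the expected growth.

### Sources of ideas

Ash [As] attached induced Galois representations to cohomology classes coming from elements of finite order. A relation between even Galois representations and Bianchi torsion is discussed in [CV, Şe]. Excluding characteristic zero forms through their Galois representations is the strategy of [CD]. Deformations over $K$ and over $\mathbb Q$ are compared in [CM].

## 2. The residual representations

In Sections 2–4 we assume $m>1$ and $m\equiv1\pmod3$, and $\psi$ is admissible. Put $L=K(\sqrt{-3})=KF$. Let $\sigma$ generate $\mathrm{Gal}(L/K)$, and let $c\in G_{\mathbb Q}$ be a complex conjugation.

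The discriminants of $K$ and $\mathbb Q(\sqrt{-3})$ are coprime. Hence $\mathcal O_L=\mathcal O[\zeta_3]$, the extension $L/K$ is ramified exactly at 3, and $L/F$ is unramified at all finite places. Class field theory is normalized so that primes correspond to arithmetic Frobenius elements.

**Lemma 2.1.**

1. *There is a character $\chi:\mathrm{Cl}(L)\to\overline{\mathbb F}_3^\times$ with $\chi(\mathfrak b\mathcal O_L)=\psi(\mathfrak b)$ for all ideals $\mathfrak b$ of $F$. We say that $\chi$ extends $\psi$.*
2. *Every such $\chi$ satisfies $\chi/\chi^\sigma=\psi\circ N_{L/F}$.*
3. *$M$ is a CM field, Galois over $\mathbb Q$ of degree prime to 3. The element $c$ is central in $\mathrm{Gal}(M/\mathbb Q)$ and fixes every prime of $M$ above 3.*

*Proof.* (1) Suppose $\mathfrak b\mathcal O_L=(\beta)$. Then $\beta/\bar\beta$ is a unit with all absolute values 1, so it lies in $\mu(L)=\mu_6$. After multiplying $\beta$ by a cube root of unity, we have $\beta/\bar\beta=\pm1$. Thus $\beta\in F$ or $\beta\in\sqrt{-3}\,F$.

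Since $\mathfrak p\mathcal O_L=(\sqrt{-3})$, the class of $\mathfrak b$ is $1$ or $[\mathfrak p]$. So $\psi$ kills the kernel of $\mathrm{Cl}(F)\to\mathrm{Cl}(L)$. It extends because $\overline{\mathbb F}_3^\times$ is divisible.

(2) The fixed field of $\sigma c$ in $L$ is $\mathbb Q(\sqrt{-3})$, which has class number one. Hence $c$ acts on $\mathrm{Cl}(L)$ as $-\sigma$, and
$$\chi(\mathfrak A^{1-\sigma})=\chi(\mathfrak A^{1+c})=\psi(N_{L/F}\mathfrak A).$$

(3) The field $M^+$ is totally real of degree prime to 3. It is Galois over $\mathbb Q$ because conjugation inverts $\mathrm{Cl}(F)$. We have $M=M^+K$. Since $\psi(\mathfrak p)=1$, the primes of $M^+$ above 3 have residue field $\mathbb F_3$. They are inert in $M$ because 3 is inert in $K$. ∎

Let $\Lambda$ be the ring of integers of a sufficiently large finite extension of $\mathbb Q_3$, with uniformizer $\varpi$ and residue field $k$. For $\chi$ extending $\psi$, put
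$$\bar\rho=\bar\rho_\chi=\mathrm{Ind}_{G_L}^{G_K}\chi:G_K\to\mathrm{GL}_2(k).$$
We use a basis in which $G_L$ acts diagonally and its complement antidiagonally. By Lemma 2.1(2), the ratio of the two diagonal characters is $\psi|_{G_L}\neq1$. So $\bar\rho$ is absolutely irreducible, and $\bar\rho(G_M)$ consists of scalars.

Put $w=\mathrm{diag}(1,-1)$. The trace-zero matrices decompose under $G_K$ as
$$\mathrm{ad}^0\bar\rho=kw\oplus W,$$
where $W$ is the space of antidiagonal matrices. The group $G_K$ acts on $kw$ by $\omega$, and $G_L$ acts on $W$ by $\psi\oplus\psi^{-1}$.

Finally, put $\varphi=\psi\omega$. It is the character of $\mathrm{Gal}(M/F)=\mathrm{Gal}(M/L)\times\langle c\rangle$ that equals $\psi$ on the first factor and $-1$ on $c$.

## 3. Non-existence of lifts

Let $I\subset G_K$ be an inertia group at 3. Let $R$ be the ring of integers of the maximal unramified extension of $\mathbb Q_3$. Call a finite $I$-module *flat* if it comes from a finite flat commutative group scheme over $R$. Flat modules are closed under direct sums and subquotients.

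Since $R$ has ramification index $1<3-1$, flat models are unique [Ra, Thm. 3.3.3]. We use two standard consequences for flat extensions of $k[I]$-modules.

- **(F1)** An extension of $k$ by $k$, or of $k(\omega)$ by $k(\omega)$, splits. So does an extension with submodule $k$ and quotient $k(\omega)$. These follow from étaleness, Cartier duality and the connected–étale sequence respectively.
- **(F2)** An extension with submodule $k(\omega)$ and quotient $k$ has Kummer class in $R^\times\otimes k$. In particular its Kummer class has valuation zero.

**Proposition 3.1.** *There is no continuous lift $\rho:G_K\to\mathrm{GL}_2(\Lambda)$ of $\bar\rho$ with all of the following properties:*

- *$\rho$ is unramified outside 3;*
- *$\det\rho$ is the cyclotomic character times an everywhere unramified character;*
- *locally at 3, $\rho$ is the Tate module of a 3-divisible group.*

*Proof.* Suppose that $\rho$ exists. We first show that $\rho$ is invariant under $c$ up to a twist. We then show that it is invariant under twisting by the character of $L/K$, which is impossible.

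**Step 1: normalizing the conjugate.** Put $\rho^c(g)=\rho(cgc)$. As $c$ is central in $\mathrm{Gal}(M/\mathbb Q)$ and $\bar\rho(G_M)$ is scalar, there is a character $\bar\eta$ with $\bar\rho^c(g)=\bar\eta(g)\bar\rho(g)$. It is unramified outside 3.

It is also unramified at 3. By Lemma 2.1(3), we can write $c=\gamma\delta$ with $\gamma\in G_M$ and $\delta$ in the decomposition group over $\mathbb Q$ that contains $I$. The restriction $\bar\rho|_I$ factors through $\omega$, so for $g\in I$,
$$\bar\rho(cgc^{-1})=\bar\rho(\delta g\delta^{-1})=\bar\rho(g).$$

Let $\eta$ be the unique lift of $\bar\eta$ with $\eta^2=\det\rho^c/\det\rho$. It is unramified, and uniqueness gives $\eta(cgc)=\eta(g)^{-1}$. Put $\rho'=\eta^{-1}\rho^c$. Then $\rho'$ has the same reduction and determinant as $\rho$, and its finite quotients are flat. The function $A(g)=\rho'(g)\rho(g)^{-1}$ satisfies $A(cgc)=A(g)^{-1}$.

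**Step 2: $\rho'=\rho$.** Suppose not, and let $n\ge1$ be maximal with $A\equiv1\pmod{\varpi^n}$. Then $z=(A-1)/\varpi^n\bmod\varpi$ is a nonzero cocycle with values in $\mathrm{ad}^0\bar\rho$. It is unramified outside 3, and
$$z(cgc)=-z(g).\tag{1}$$
Every coboundary takes equal values at $g$ and $cgc$. Hence the class $[z]$ is nonzero.

The self-extension of $\bar\rho$ defined by $z$ is flat. Indeed, it is the image of
$$\{(x,y)\in(\rho\oplus\rho')/\varpi^{n+1}:\ x\equiv y\bmod\varpi^n\}$$
under $(x,y)\mapsto\big(x,\,(y-x)/\varpi^n\big)\bmod\varpi$.

The group $\bar\rho(I)$ is generated by an antidiagonal involution, and $w$ exchanges its two eigenlines. So there is a second basis in which
$$\bar\rho|_I=\begin{pmatrix}\omega&0\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
In this basis, each entry $z_{ij}|_I$ defines a subquotient of the self-extension. By (F1), the classes of $z_{11},z_{22},z_{21}$ vanish on $I$. By (F2), the class of $z_{12}|_I$ has valuation zero.

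Consider the component $a=\frac12\mathrm{tr}(wz)$ of $z$ along $w$. Its class lies in $H^1(G_K,k(\omega))=K^\times\otimes k$. Since $\omega(c)=-1$, equation (1) says that this Kummer class is fixed by $c$. So it lies in $\mathbb Q^\times\otimes k$.

Its valuation at each prime $p\ne3$ vanishes, because $a$ is unramified above $p$ and the ramification indices of $K/\mathbb Q$ are prime to 3. Its valuation at 3 vanishes because $a|_I=\frac12(z_{12}+z_{21})$. Therefore $[a]=0$. It follows that $z_{12}|_I$ has trivial class as well, so $[z]$ is unramified at 3.

Thus $z|_{G_M}$ is an everywhere unramified homomorphism with values in $W$, that is, a homomorphism $\mathrm{Cl}(M)\to W$. By (1), its two entries in the original basis transform under $\mathrm{Gal}(M/F)$ by $\varphi$ and $\varphi^{-1}$. Condition (b) forces $z|_{G_M}=0$. As $3\nmid[M:K]$, we get $[z]=0$, a contradiction.

We have proved
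$$\rho(cgc)=\eta(g)\rho(g)\quad\text{for all }g\in G_K.\tag{2}$$
This identity persists when $\rho$ is conjugated by a matrix.

**Step 3: a vanishing statement.** *Every cocycle $z:G_K\to W$ that is unramified outside 3 and satisfies $z(cgc)=z(g)$ is a coboundary.*

The two entries of $z|_{G_M}$ transform under $\mathrm{Gal}(M/F)$ by $\psi^{\pm1}$. By Kummer theory, each corresponds to an element $x\in M^\times\otimes k$ in the eigenspace of $\varphi$ or $\varphi^{-1}$.

The valuations of $x$ away from 3 vanish. A prime $v$ above 3 is fixed by $c$, so $v(x)=v(cx)=-v(x)$, and this valuation vanishes too.

The subspace of $M^\times\otimes k$ on which all valuations vanish is an extension of $\mathrm{Cl}(M)[3]\otimes k$ by $\mathcal O_M^\times\otimes k$. The module $\mathrm{Cl}(M)[3]$ has the same composition factors as $\mathrm{Cl}(M)/3$, so by (b) it does not contribute $\varphi^{\pm1}$. Since $M$ is CM, the part of $\mathcal O_M^\times\otimes k$ on which $c=-1$ is $\mu(M)\otimes k$. Its character is $\omega\ne\varphi^{\pm1}$.

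So $x=0$. Hence $z|_{G_M}=0$ and $[z]=0$.

**Step 4: $\rho$ has a self-twist.** Let $\tilde\omega:G_K\to\{\pm1\}\subset\Lambda^\times$ lift $\omega$, and put
$$B(g)=\tilde\omega(g)\,w\rho(g)w^{-1}\rho(g)^{-1}.$$
Then $B\equiv1\pmod\varpi$ and $wBw^{-1}=B^{-1}$. By (2), $B(cgc)=B(g)$.

Suppose $B\equiv1+\varpi^nz\pmod{\varpi^{n+1}}$ for some $n\ge1$. The identities just listed show that $z$ is a cocycle as in Step 3. Hence $z(g)=U-\bar\rho(g)U\bar\rho(g)^{-1}$ for some $U\in W$.

Conjugate $\rho$ by $1+\varpi^n\tilde U/2$, where $\tilde U$ lifts $U$. Modulo $\varpi^{n+1}$, this multiplies $\rho$ on the left by $1+\varpi^nz/2$, and $w\rho w^{-1}$ by $1-\varpi^nz/2$. The new $B$ is therefore $1$ modulo $\varpi^{n+1}$.

The successive conjugations converge, and in the limit $B=1$. Thus $\rho\cong\rho\otimes\tilde\omega$. So $\tilde\omega$ occurs in $\rho\otimes\rho^\vee$, which is crystalline at 3. A crystalline character of finite order is unramified, whereas $\tilde\omega$ is ramified at 3. This contradiction proves the proposition. ∎

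## 4. Proof of Theorem B

### Hecke operators

Let $G=\mathrm{GL}_2(K)$, and let $\mathcal L$ be the set of $\mathcal O$-lattices in $K^2$. For a $G$-module $N$, put
$$\mathbf H^q(N)=H^q\big(G,\mathrm{Map}(\mathcal L,N)\big)=\bigoplus_{P\in G\backslash\mathcal L}H^q(\mathrm{GL}(P),N).$$
The summands are indexed by Steinitz classes in $\mathrm{Cl}(K)$. The *principal* summand is $H^q(\Delta,N)$, where $\Delta=\mathrm{GL}_2(\mathcal O)$.

For primes $\mathfrak q\nmid3$, define operators on $\mathrm{Map}(\mathcal L,N)$ by
$$(T_{\mathfrak q}f)(P)=\sum_{P'\subset P,\ P/P'\cong\mathcal O/\mathfrak q}f(P'),\qquad (S_{\mathfrak q}f)(P)=f(\mathfrak qP).$$
They commute with each other and with $G$. So the polynomial algebra $\mathbb T=\Lambda[T_{\mathfrak q},S_{\mathfrak q}^{\pm1}]$ acts on $\mathbf H^q(N)$, naturally in $N$.

Grade $\mathbb T$ by $\mathrm{Cl}(K)$, with $\deg T_{\mathfrak q}=[\mathfrak q]$ and $\deg S_{\mathfrak q}=[\mathfrak q]^2$. The subalgebra $\mathbb T_0$ of trivial degree preserves each summand.

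We use the following known results. Let $\lambda:\mathbb T\to\overline{\mathbb Q}_3$ be a system of eigenvalues occurring in $\mathbf H^*(\overline{\mathbb Q}_3)$.

**(G1)** There is a continuous semisimple $\rho_\lambda:G_K\to\mathrm{GL}_2(\overline{\mathbb Q}_3)$, unramified outside 3, such that $\mathrm{Frob}_{\mathfrak q}$ has characteristic polynomial
$$x^2-\lambda(T_{\mathfrak q})x+N\mathfrak q\,\lambda(S_{\mathfrak q})\qquad(\mathfrak q\nmid3).\tag{3}$$
If $\lambda$ is not cuspidal, $\rho_\lambda$ is a sum of two characters [Ha]. For cuspidal $\lambda$, see [HLTT, Sc, Va]. The map $\mathfrak q\mapsto\lambda(S_{\mathfrak q})$ is a character of $\mathrm{Cl}(K)$.

**(G2)** Suppose that $\bar\rho_\lambda$ is absolutely irreducible and *decomposed generic*. The latter means that some prime $\ell\ne3$ splits in $K$, and that at both primes above $\ell$ the ratio of the Frobenius eigenvalues differs from $\ell^{\pm1}$. Then $\rho_\lambda$ is crystalline at 3, with the Hodge–Tate weights of the Tate module of an elliptic curve [CN, Thm. 4.3.1]. (See [AHTW] for local–global compatibility without residual hypotheses.) By [Br], every stable lattice is then, locally at 3, the Tate module of a 3-divisible group.

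For $\chi$ extending $\psi$, define $\lambda_\chi:\mathbb T\to k$ by
$$\lambda_\chi(T_{\mathfrak q})=\sum_{N_{L/K}\mathfrak Q=\mathfrak q}\chi(\mathfrak Q),\qquad\lambda_\chi(S_{\mathfrak q})=\chi(\mathfrak q\mathcal O_L),$$
where $\mathfrak Q$ runs over integral ideals. The polynomials (3) for $\lambda_\chi$ are those of $\bar\rho_\chi$. Let $\mathfrak m$ be the kernel of $\lambda_\chi|_{\mathbb T_0}$.

**Lemma 4.1.** *If $\lambda':\mathbb T\to\overline{\mathbb F}_3$ agrees with $\lambda_\chi$ on $\mathbb T_0$, then $\lambda'=\lambda_{\chi'}$ for some $\chi'$ extending $\psi$. Different pairs $\{\psi,\psi^{-1}\}$ give different ideals $\mathfrak m$.*

*Proof.* Let $h=|\mathrm{Cl}(K)|$. If $T,T'$ are homogeneous of the same degree, then $T^h$ and $T'T^{h-1}$ lie in $\mathbb T_0$. So $\lambda'$ and $\lambda_\chi$ vanish on the same homogeneous elements. On the other homogeneous elements, their ratio depends only on the degree.

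This ratio is a character of a subgroup of $\mathrm{Cl}(K)$. Extend it to a character $\theta$ of $\mathrm{Cl}(K)$. Then $\lambda'=\lambda_{\chi'}$ with $\chi'=\chi\cdot(\theta\circ N_{L/K})$. This character extends $\psi$, because $N_{L/K}(\mathfrak b\mathcal O_L)$ is principal for each ideal $\mathfrak b$ of $F$.

Finally, $\lambda_{\chi_1}=\lambda_{\chi'}$ implies $\bar\rho_{\chi_1}\cong\bar\rho_{\chi'}$. Then $\chi_1\in\{\chi',\chi'^\sigma\}$, so $\chi_1$ extends $\psi$ or $\psi^{-1}$. ∎

**Lemma 4.2.** *$H^q(\Delta,\Lambda)_{\mathfrak m}$ is finite for every $q$.*

*Proof.* This module is finitely generated over $\Lambda$. Suppose it is infinite. Then $\mathbf H^q(\Lambda)_{\mathfrak m}\otimes\overline{\mathbb Q}_3$ is nonzero and stable under $\mathbb T$, so it contains an eigenvector. Its system of eigenvalues $\lambda$ is integral. By Lemma 4.1 it reduces to $\lambda_{\chi'}$ for some $\chi'$ extending $\psi$.

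By (G1), $\bar\rho_\lambda\cong\bar\rho_{\chi'}$, which is absolutely irreducible. Choose a prime $\ell$ that splits completely in $L$ but not in $M$. Then $\ell\equiv1\pmod3$, and the eigenvalue ratios above $\ell$ are values of $\psi$ different from 1. So (G2) applies. After enlarging $\Lambda$, the representation $\rho_\lambda$ contradicts Proposition 3.1. ∎

### An eigenclass from elements of order 3

Let $\mathcal H$ be hyperbolic 3-space and $Y=\Delta\backslash\mathcal H$. The space $Y$ is a connected non-compact topological 3-manifold with finitely generated homology.

The singular cochains $C^p=C^p(\mathcal H;k)$ form a resolution of $k$ by $G$-modules. This gives a $\mathbb T$-equivariant spectral sequence
$$E_1^{pq}=\mathbf H^q(C^p)\Longrightarrow\mathbf H^{p+q}(k).$$
The $\Delta$-invariant singular cochains compute the cohomology of $Y$, since the realization of the singular complex of $\mathcal H$ is equivariantly homotopy equivalent to $\mathcal H$. The principal summand therefore gives a $\mathbb T_0$-equivariant exact sequence
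$$0\to H^1(Y;k)\to H^1(\Delta,k)\to\mathcal Z\to H^2(Y;k),\tag{4}$$
where $\mathcal Z=\ker\big(H^1(\Delta,C^0)\to H^1(\Delta,C^1)\big)$.

The same construction makes $\mathbb T_0$ act on $H^*(Y;\Lambda)$. This action is compatible with the coefficient sequence for $\Lambda\to k$. It is also compatible with the map $H^*(Y;\Lambda)\to H^*(\Delta,\Lambda)$, which is a rational isomorphism.

**Lemma 4.3.** *$\mathcal Z_{\mathfrak m}\ne0$.*

*Proof.* An element $g\in G$ of order 3 satisfies $g^2+g+1=0$. A lattice $P$ fixed by $g$ is thus an invertible $\mathcal O_L$-module, with $\zeta_3$ acting as $g$. Write $[P,g]\in\mathrm{Cl}(L)$ for its class. Then $[P,g^{-1}]=[P,g]^\sigma$. Put
$$f(P,g)=\chi([P,g])-\chi^\sigma([P,g]).$$
This function is invariant under conjugation by $G$, and $f(P,g^{-1})=-f(P,g)$.

We claim that each finite subgroup $J\subset\mathrm{GL}(P)$ has a unique homomorphism $J\to k$ taking the value $f(P,g)$ at every $g\in J$ of order 3. A finite 3-subgroup of $G$ lies in $\mathrm{SL}_2(K)$, so it is cyclic. Its order is at most 3, since $\zeta_9+\zeta_9^{-1}\notin K$. This gives uniqueness.

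For existence, let $\langle g\rangle$ be a Sylow subgroup of order 3. If $g$ is conjugate to $g^{-1}$ in $J$, then $f(P,g)=0$, and we take the zero map. Otherwise Burnside's transfer theorem gives a retraction $J\to\langle g\rangle$, and we compose it with $g\mapsto f(P,g)$. This proves the claim.

By Shapiro's lemma, a class in $\mathbf H^1(C^0)$ is a conjugation-compatible family of homomorphisms to $k$, one on the stabilizer of each $(P,x)\in\mathcal L\times\mathcal H$. A cocycle $u$ gives the homomorphisms $g\mapsto u(g)(P,x)$. These stabilizers are finite, so the claim defines a class $[u]$.

On the stabilizer of a lattice and a singular 1-simplex, the homomorphisms from the two endpoints agree, by uniqueness. So $[u]$ maps to zero in $\mathbf H^1(C^1)$.

Let $g$ of order 3 fix $(P,x)$. The value of $T_{\mathfrak q}[u]$ at $g$ is $\sum_{P'}u(g)(P',x)$. A $\langle g\rangle$-orbit of three lattices contributes $u(g^3)(P',x)=0$, by the cocycle relation. The lattices $P'$ fixed by $g$ are the $\mathfrak QP$ with $N_{L/K}\mathfrak Q=\mathfrak q$. The value is therefore
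$$\sum_{\mathfrak Q}f(\mathfrak QP,g)=\lambda_\chi(T_{\mathfrak q})f(P,g).$$
Likewise $S_{\mathfrak q}[u]=\lambda_\chi(S_{\mathfrak q})[u]$.

It remains to see that the principal component of $[u]$ is nonzero. Choose an ideal $\mathfrak b$ of $F$ with $\psi(\mathfrak b)^2\ne1$. The $\mathcal O$-module $P=\mathfrak b\mathcal O_L$ is free, since $\mathcal O_L$ is free and $N_{L/K}(\mathfrak b\mathcal O_L)$ is principal. Multiplication by $\zeta_3$ fixes a point of $\mathcal H$, and
$$f(P,\zeta_3)=\psi(\mathfrak b)-\psi(\mathfrak b)^{-1}\ne0.$$
So $\mathcal Z$ has a nonzero element annihilated by $\mathfrak m$. ∎

### Conclusion

We show that $H^1(\Delta,k)_{\mathfrak m}\neq0$. Suppose otherwise. Then $H^1(Y;k)_{\mathfrak m}=0$ by (4), so $H^2(Y;\Lambda)_{\mathfrak m}$ has no $\varpi$-torsion. It is finite by Lemma 4.2, hence zero. Since $H^3(Y;\Lambda)=0$, we get $H^2(Y;k)_{\mathfrak m}=0$. Now (4) gives $\mathcal Z_{\mathfrak m}=0$, contradicting Lemma 4.3.

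On the other hand, $H^1(\Delta,\Lambda)_{\mathfrak m}$ is finite and torsion-free, so it is zero. Hence $\mathfrak m$ lies in the support of
$$\mathrm{coker}\big(H^1(\Delta,\Lambda)\to H^1(\Delta,k)\big)=\mathrm{Hom}\big(H_1(\Delta;\mathbb Z)_{\rm tors},k\big).$$
By Lemma 4.1, the dimension of this space is at least the number of admissible pairs.

Finally, $\mathrm{SL}_2(\mathcal O)$ has index 2 in $\Delta$. By transfer, $H_1(\Delta;\mathbb Z_{(3)})$ is a direct summand of $H_1(\mathrm{SL}_2(\mathcal O);\mathbb Z_{(3)})=H_1(\Gamma_m;\mathbb Z_{(3)})$. This proves Theorem B. ∎

## 5. Proof of Theorem A

We construct admissible characters of order 4 from quartic CM fields.

The field $E_0=\mathbb Q(\sqrt{13})$ has class number one, and $3=\mathfrak t_1\mathfrak t_2$ splits in it. For a quadratic extension $E/E_0$, let $n(E)$ be the norm of its relative discriminant. Let $\mathcal E$ be the family of such extensions satisfying:

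1. $E$ is totally imaginary;
2. $E/E_0$ is unramified above 2 and 13;
3. $\mathfrak t_1$ is inert in $E$, and the completion of $E$ at $\mathfrak t_2$ is $\mathbb Q_3(\sqrt{-3})$;
4. $n(E)$ is squarefree.

Let $e(m)$ be the number of $E\in\mathcal E$ with $13\,n(E)=3m$ and $3\nmid h(E)$.

**Lemma 5.1.** *If $e(m)>0$, then $m$ is squarefree and $t(m)\ge e(m)$.*

*Proof.* Let $E$ be counted by $e(m)$. Conditions 2 and 4 show that $3m$ is odd and squarefree. Let $\xi$ be the character of $E/E_0$, and put $V=\mathrm{Ind}_{E_0}^{\mathbb Q}\xi$. Its image lies in the dihedral group of $2\times2$ signed permutation matrices.

At a prime dividing $n(E)$, the image of inertia is generated by a diagonal reflection. At 13 it is generated by an antidiagonal reflection. At all other primes it is trivial. So the image of $V$ is the whole dihedral group of order 8. Also $V(c)=-1$.

Thus $\det V$ is an even quadratic character, ramified exactly at the primes dividing $3m$. It is the character of $F=\mathbb Q(\sqrt{3m})$. The group $G_F$ maps onto the rotations, so over $\overline{\mathbb F}_3$ we have
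$$V=\mathrm{Ind}_F^{\mathbb Q}\varphi=\mathrm{Ind}_F^{\mathbb Q}\varphi^{-1}$$
with $\varphi$ of order 4. The character $\varphi$ is totally odd. It is unramified at finite places, because the inertia images contain no non-trivial rotation.

Locally at 3 we have $V=\mu\oplus\omega$, where $\mu$ is the unramified quadratic character. So $F$ corresponds locally to $\mu\omega$, and $K$ to $\mu$. Hence 3 is inert in $K$, that is, $m\equiv1\pmod3$. On $G_{F_{\mathfrak p}}$ we have $\varphi=\mu=\omega$. It follows that $\psi=\varphi\omega$ is a character of $\mathrm{Cl}(F)$ of order 4 with $\psi(\mathfrak p)=1$.

The associated field $M$ has degree 16 and contains $E$. Put $C=\mathrm{Cl}(M)\otimes\overline{\mathbb F}_3$. By Frobenius reciprocity,
$$\mathrm{Hom}_{G_F}(\varphi^{\pm1},C)=\mathrm{Hom}_{G_{\mathbb Q}}(V,C)=\mathrm{Hom}_{G_{E_0}}(\xi,C).$$
The last space embeds in $C^{\mathrm{Gal}(M/E)}=\mathrm{Cl}(E)\otimes\overline{\mathbb F}_3=0$. So $\psi$ is admissible.

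The pair $\{\psi,\psi^{-1}\}$ determines $V$. In turn $V$ determines $\xi$, as the constituent of $V|_{G_{E_0}}$ that is ramified at $\mathfrak t_2$. So different fields $E$ give different pairs, and Theorem B applies. ∎

We use the theorem of Datskovsky and Wright [DW], in the form with local conditions given in [BSW, Thms. 2 and 6(a)]. Consider the totally imaginary quadratic extensions of $E_0$ with prescribed completions at finitely many finite places. Then:

- The number with $n(E)\le X$ is asymptotic to a positive constant times $X$. The constant is a product of local masses. In particular, an unrestricted odd prime $\mathfrak l$ ramifies with probability $1/(N\mathfrak l+1)$, independently for finitely many $\mathfrak l$.
- The average of $|\mathrm{Cl}(E)[3]|$ over these extensions is 2.

**Lemma 5.2.** *$\sum_{m\le X}e(m)\gg X$ for large $X$.*

*Proof.* For $Z>13$, let $\mathcal E_Z$ be the family defined by conditions 1–3 together with $p^2\nmid n(E)$ for all $p\le Z$. It is a finite disjoint union of families of the kind just described. So it has $(\gamma_Z+o(1))X$ members with $n(E)\le X$. Asymptotically at least half of them have $3\nmid h(E)$.

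Imposing $p^2\nmid n(E)$ at a prime $p\nmid 78$ multiplies the density by $1-(p+1)^{-2}$ if $p$ splits in $E_0$, and by $1-(p^2+1)^{-1}$ if $p$ is inert. Hence $\gamma_Z$ decreases to a limit $\gamma>0$.

An extension unramified above 2 has the form $E_0(\sqrt\alpha)$, where $\alpha$ generates the relative discriminant, which is a squarefree ideal. So each ideal is the discriminant of at most four such extensions. If $p^2\mid n(E)$, then $p\mathcal O_{E_0}$ divides the discriminant. The number of $E\in\mathcal E_Z\setminus\mathcal E$ with $n(E)\le X$ is therefore $O\big(\sum_{p>Z}X/p^2\big)=O(X/Z)$.

Thus at least $(\gamma/2-O(1/Z)-o(1))X$ members of $\mathcal E$ have $n(E)\le X$ and $3\nmid h(E)$. Take $Z$ large. ∎

We now finish the proof. If $e(m)>0$, every prime factor of $m$ other than 13 is a square modulo 13. Moreover $e(m)\ll2^{\nu(m)}$, where $\nu(m)$ is the number of prime factors of $m$. The standard upper bound for sums of non-negative multiplicative functions [HT, Thm. 01] gives, for fixed $s>0$,
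$$\sum_{m\le X}e(m)^s\ll_s\frac X{\log X}\prod_{p\le X,\ (\frac p{13})=1}\Big(1+\frac{2^s}p\Big)\ll_s X(\log X)^{2^{s-1}-1}.$$

Put $B_\pm=(\log X)^{\log2\pm\epsilon/2}$. Taking $s=1-\delta$ and $s=1+\delta$ gives
$$\sum_{\substack{m\le X\\ e(m)\le B_-}}e(m)\le B_-^{\delta}\sum_{m\le X}e(m)^{1-\delta}\ll X(\log X)^{\delta(\log2-\epsilon/2)+2^{-\delta}-1},$$
$$\sum_{\substack{m\le X\\ e(m)\ge B_+}}e(m)\le B_+^{-\delta}\sum_{m\le X}e(m)^{1+\delta}\ll X(\log X)^{-\delta(\log2+\epsilon/2)+2^{\delta}-1}.$$
Both exponents equal $-\delta\epsilon/2+O(\delta^2)$. So for a small fixed $\delta>0$, both sums are $o(X)$.

By Lemma 5.2, there are therefore $\gg X/B_+$ integers $m\le X$ with $B_-<e(m)<B_+$. Lemma 5.1 now gives Theorem A. ∎

## 6. Proof of Theorem C

Let $m\ne1,3$ and $\Gamma=\Gamma_m$. In this section $Y=\Gamma\backslash\mathcal H$. The cusp stabilizers are isomorphic to $\mathbb Z^2$, and $Y$ is the interior of a compact orientable 3-manifold whose boundary is a non-empty union of tori. Thus $H_3(Y)=0$, the group $H_2(Y)$ is torsion-free, and the Euler characteristic of $Y$ is zero. So $H_2(\Gamma;\mathbb Z)$ has rank $b_1-1$, and the higher homology groups are finite.

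The non-trivial finite subgroups of $\Gamma$ are $C_2,C_3,D_2,S_3,A_4$. We use their homology and the maps induced by inclusions as listed in [SV] and [RF, §2.2].

### Reduction to a graph of groups

Fix a prime $\ell$, and take coefficients in $\mathbb Z_{(\ell)}$. Let $\mathcal H_\ell$ be the union of the axes of the elements of order $\ell$. Then $\Sigma=\Gamma\backslash\mathcal H_\ell$ is a finite graph, which is empty for $\ell>3$.

Stabilizers outside $\mathcal H_\ell$ have order prime to $\ell$. Hence $H^\Gamma_*(\mathcal H,\mathcal H_\ell)=H_*(Y,\Sigma)$. This vanishes in degrees at least 3 and is torsion-free in degree 2. So for $q\ge2$, the $\ell$-primary torsion of $H_q(\Gamma;\mathbb Z)$ is the finite group $H_q^\Gamma(\mathcal H_\ell)$.

This last group is the homology of the mapping cone of the map of normalized bar complexes
$$d:\bigoplus_{\text{edges }e}C_*(\Gamma_e)\to\bigoplus_{\text{vertices }x}C_*(\Gamma_x),$$
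given by the difference of the two endpoint inclusions. Writing $d_q$ for the induced map on $H_q$, we have
$$0\to\mathrm{coker}\,d_q\to H_q^\Gamma(\mathcal H_\ell)\to\ker d_{q-1}\to0.\tag{5}$$

The valence of a point of $\Sigma$ is the number of orbits of half-axes of order $\ell$ under its stabilizer:

| | valence 1 | valence 2 | valence 3 |
|---|---|---|---|
| $\ell=2$ | $A_4$ | $C_2,\ S_3$ | $D_2$ |
| $\ell=3$ | $S_3$ | $C_3,\ A_4$ | none |

At a point of valence 2, the graph follows a single axis, and the edge inclusions are $\ell$-local homology isomorphisms. Such vertices can be suppressed, keeping one on each circle. There are $o_\ell$ circle components. The vertices of valence 1 or 3 correspond to the conjugacy classes of their stabilizers.

### Circles and arcs

On a circle, orientations of the circle and of $\mathcal H$ single out a generator of $C_\ell$. So the monodromy is trivial, and the circle contributes $\mathbb Z/\ell$ in every degree $q\ge2$.

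For $\ell=3$, the other components are $n_S/2$ arcs with two $S_3$ endpoints. The map $H_q(C_3)\to H_q(S_3)$ is an isomorphism for $q\equiv3\pmod4$, and its target is zero for $q\equiv1\pmod 4$. By (5), an arc contributes $\mathbb Z/3$ when $q\equiv2,3\pmod4$, and nothing otherwise.

### The other components for $\ell=2$: degrees $q\ge3$

Let $q\ge3$ be odd. The map $H_q(C_2)\to H_q(A_4)$ is injective. The three images of $H_q(C_2)$ in $H_q(D_2)$ are independent, because forms of degree $q$ in $H^*(D_2;\mathbb F_2)=\mathbb F_2[x,y]$ take arbitrary values at the three nonzero points of $\mathbb F_2^2$.

For even $q>0$ we have $H_q(C_2)=0$. So $d_q$ is injective for all $q\ge2$.

For $q\ge3$, the contribution is therefore the elementary abelian group $\mathrm{coker}\,d_q$. A vertex $x$ contributes $\dim H_q(\Gamma_x)$ to its dimension, less half its valence if $q$ is odd. This amount is $q/2$ for $D_2$ and $\beta_q/2$ for $A_4$. The formula for $q\ge3$ follows.

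### The other components for $\ell=2$: degree 2

Consider a component with $n\ge1$ vertices of valence 1 or 3. We have $H_1(A_4;\mathbb Z_{(2)})=0$. The only relation among the three involutions in $H_1(D_2)$ is that their sum vanishes. By connectedness, $\ker d_1\cong\mathbb Z/2$, generated by the sum of all edges. Since $H_2(D_2)\cong H_2(A_4)\cong\mathbb Z/2$, the sequence (5) for this component reads
$$0\to(\mathbb Z/2)^n\to H\to\mathbb Z/2\to0.$$
We show that it does not split.

Let $t_e$ generate $\Gamma_e$, and let $t_e^\pm$ be its images at the two endpoints. Put
$$y=\sum_e[t_e],\qquad D^\pm=\sum_e[t_e^\pm|t_e^\pm].$$
Choose a 2-chain $P=\sum_xP_x$ with $\partial P=\sum_e([t_e^+]+[t_e^-])$.

The cone has differential $\partial(p,y)=(\partial p+dy,-\partial y)$. Since $\partial[t|t]=2[t]$, the element $\zeta=(D^--P,\,y)$ is a cycle. Adding the boundary of $(0,\sum_e[t_e|t_e])$ shows that $2\zeta$ is homologous to $(D^++D^--2P,\,0)$.

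At a vertex $x$, evaluate this cycle on a normalized $\mathbb F_2$-valued cocycle of the central extension $\mathrm{SL}_2(\mathcal O)\to\Gamma$. Every involution lifts to an element of order 4, so each term $[t|t]$ gives 1. The total is the valence of $x$, which is odd. Hence $2\zeta\ne0$, and
$$H\cong\mathbb Z/4\oplus(\mathbb Z/2)^{n-1}.$$

Finally, we use the classification of components deduced from Krämer's theorems in [BR, Cor. 7]. A component that is not a circle is an edge, a theta graph, or a loop with one attached edge. In each case $n=2$. So there are $\kappa$ such components, and each contributes $\mathbb Z/4\oplus\mathbb Z/2$. This proves Theorem C. ∎

For $m=5,6,10,13,15$, the tuples $(o_2,n_V,n_A,o_3,n_S)$ are respectively
$$(0,2,0,1,0),\quad(1,0,2,1,0),\quad(0,2,0,1,0),\quad(0,2,0,0,4),\quad(1,0,0,1,0).$$
With these values, Theorem C reproduces the table of [RF] in all degrees $q\ge2$.

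Combining Theorem C with [Kr, Satz 6.8] gives a further consequence.

**Corollary.** *Let $m\neq1,3$. The torsion of $H_2(\Gamma_m;\mathbb Z)$ has exponent dividing 12. It contains an element of order 4 if and only if either all odd primes dividing $m$ are $1$ modulo $4$, or all of them are $1$ or $3$ modulo $8$.*
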